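\documentclass[fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sb}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Switchover and final size for epidemics\\ with few seeds on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider SIR epidemics with a fixed infectious period on an arbitrary graph with $n$ nodes, started from $k=o(n)$ seeds. Keliger, Lov\'asz, M\'ori and \'Odor proved a strong switchover between central and uniform seeding for linearly many seeds, and asked when it can occur with $\sqrt n$ or $\log n$ seeds. We give deterministic necessary conditions and sufficient conditions for every $k=o(n)$. For bounded degrees and $k\to\infty$ we characterize the graphs with this property up to a change of $o(n)$ edges. The main tool is a sharp inequality valid on every weighted graph: the percolation clusters with at least $M$ nodes can be separated from each other by a cut of expected weight $O(n/\log M)$, with an absolute constant. It also implies that the Kermack--McKendrick final size equation is accurate on every network with small transmission probabilities, as soon as the random seeds greatly outnumber the eigenvalues of the transmission matrix that exceed $1$.
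\end{abstract}

\section{Introduction}

How much does the size of an epidemic depend on where it starts? \'Odor et al.\ \cite{OCKLK} compared two ways of placing $k$ initial infections (seeds) in a network of $n$ nodes: at random in a central region, and at random in the whole network. They observed that the first is worse for low infection rates and the second for high ones. This is the ``switchover'' phenomenon. We call it strong if in both regimes the difference is a positive fraction of the population.

Keliger, Lov\'asz, M\'ori and \'Odor \cite{KLMO} proved strong switchover under deterministic conditions on the graph, with $k$ proportional to $n$. Real epidemics start from far fewer cases. They therefore asked \cite[Section 5]{KLMO} for conditions that produce percolation components of medium size, and through them a strong switchover with, say, $\sqrt n$ or $\log n$ seeds. Their motivation came from geometric graphs. This paper answers that question. It also shows how to compute the size of the epidemic when such components are absent.

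We use the model of \cite{KLMO}. An infected node has a single chance to infect each neighbor, succeeds independently with probability $\beta$, and is immune afterwards. Equivalently, let $G^\beta$ be obtained by retaining each edge of $G$ with probability $\beta$. The nodes eventually infected from a seed set $S$ form the union $G^\beta(S)$ of the components, or \emph{clusters}, of $G^\beta$ that meet $S$.

Clusters much smaller than $n/k$ contribute little to an epidemic with $k$ seeds, and clusters much larger than $n/k$ are found by uniform seeds. So central seeding can have a macroscopic advantage only if many nodes lie in clusters of size about $n/k$. The difficulty is to express this as a property of $G$. In Section \ref{sec:sep} we show that on any graph, and at any infection rate, distinct large clusters lie in regions with small edge boundary (Theorem \ref{thm:sep}). In Section \ref{sec:nec} we deduce that strong switchover forces the graph to contain $\Omega(k)$ ``towns'' of size $\Theta(n/k)$, whose outgoing transmission per node is $O(1/\log(n/k))$.

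Section \ref{sec:suff} goes in the other direction. We give conditions on a system of towns that guarantee strong switchover for any $k=o(n)$ (Theorem \ref{thm:suff}), and we show that the logarithm above is sharp. For bounded degrees, towns characterize the phenomenon up to a change of $o(n)$ edges (Theorem \ref{thm:main}). In particular, a connected geometric graph of bounded degree is always that close to a graph with strong switchover, and an expander never is.

As an application, Section \ref{sec:appl} treats the final size equation of Kermack and McKendrick \cite{KM}. We prove that it is accurate on an arbitrary network with small transmission probabilities, provided that only $o(k)$ eigenvalues of the transmission matrix exceed $1$ (Theorem \ref{thm:KM}).

\medskip

{\bf Relationship with percolation on finite graphs.} Alon, Benjamini and Stacey \cite{ABS} proved that a bounded degree expander has at most one giant cluster, and remarked that weaker expansion should suffice. They bound the number of bridges between large clusters, and then create such bridges by inserting short paths. Our proof of Theorem \ref{thm:sep} follows this outline. In \cite{ABS} a path of length $r$ costs a factor exponential in $r$, which already suggests the logarithmic scale, but the constants depend on the maximum degree and on $\beta$. We remove this dependence. For the first step we adapt the argument of Aizenman, Kesten and Newman \cite{AKN}, in the martingale form used for Hutchcroft's two-ghost inequality \cite{H}. For the second step we use region growing \cite{LR}, with speeds determined by the bridge structure of the clusters. Uniqueness of the supercritical giant on transitive graphs of arbitrary degree was settled by Easo and Hutchcroft \cite{EH}.

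The size of the giant cluster is known to be given by the final size equation for inhomogeneous random graphs \cite{BJR}, for convergent dense graphs \cite{BBCR}, and for regular graphs of large degree with good expansion \cite{FKM,DEKK}. Alimohammadi, Borgs and Saberi \cite{ABoS1,ABoS2} showed that outbreaks are predicted by local information on locally convergent large-set expanders. Akbarpour, Malladi and Saberi \cite{AMS} showed on random graph models that a few additional random seeds compensate for optimal targeting. These results concern situations with a single giant cluster. Ours need no regularity, limit object or degree bound, and they allow an unbounded number of large clusters.

\section{Results}

\subsection{Notation and setup}

Let $G=(V,E)$ be a simple graph with $n$ nodes and average degree $\bar d$. The number of edges between $X$ and $Y$ is $e(X,Y)$. The Cheeger constant $h(G)$ is the minimum of $e(X,V\setminus X)/|X|$ over $0<|X|\le n/2$. For a central region $C\subseteq V$, let $\Sb_C$ and $\Sb_V$ be uniform random $k$-subsets of $C$ and $V$, independent of the percolation. Throughout,
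\[
m=n/k.
\]
Asymptotic statements refer to sequences of graphs with $n\to\infty$, whose index we suppress. Logarithms are natural.

\begin{definition}[\cite{KLMO}]
The sequence $(G,C)$ exhibits \emph{strong switchover} with $k$ seeds if there are a constant $\delta>0$ and rates $\beta_1,\beta_2\in(0,1)$, which may depend on $n$, such that for large $n$
\[
\E|G^{\beta_1}(\Sb_C)|\ge \E|G^{\beta_1}(\Sb_V)|+\delta n,\qquad
\E|G^{\beta_2}(\Sb_V)|\ge \E|G^{\beta_2}(\Sb_C)|+\delta n .
\]
\end{definition}

Several of our results allow each edge to have its own infection rate. A \emph{weighted graph} is a symmetric matrix $J=(J_{uv})_{u,v\in V}$ with finite nonnegative entries and zero diagonal. We put
\[
J(X,Y)=\sum_{u\in X,\,v\in Y}J_{uv},\qquad \partial X=J(X,V\setminus X).
\]
A set is \emph{connected} if it is connected in the graph of pairs with positive weight. The \emph{Laplacian} of $J$ is the symmetric matrix with quadratic form $\sum_{\{u,v\}}J_{uv}(f_u-f_v)^2$. Eigenvalues are counted with multiplicity.

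Percolation on $J$ is the random multigraph $\omega$ in which each pair $uv$ carries an independent Poisson number of edges with mean $J_{uv}$. We write $K_v$ for the cluster of $v$, $I(S)$ for the union of the clusters meeting $S$, and
\[
L_M=\{v:\ |K_v|\ge M\}.
\]
If $J$ is $|\log(1-\beta)|$ times the adjacency matrix of $G$, then the clusters of $\omega$ are distributed as those of $G^\beta$, and $\partial X\ge\beta\, e(X,V\setminus X)$.

\subsection{Separating large clusters}\label{sec:sep}

Fix $M>1$. A cluster is \emph{large} if it has at least $M$ nodes, and \emph{small} otherwise. Let $\Gamma_M$ be the minimum of $\sum_K\partial P_K$ over all ways of enclosing the large clusters $K$ in pairwise disjoint connected sets $P_K\supseteq K$.

\begin{theorem}\label{thm:sep}
There is an absolute constant $A$ such that for every weighted graph on $n$ nodes and every $M>1$,
\[
\E\,\Gamma_M\le \frac{An}{\log M}.
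\]
\end{theorem}

The order of the bound is optimal, by Proposition \ref{prop:sharp}.

\begin{remark}
Suppose that $an>1$ and that $\partial X\ge\phi|X|$ whenever $an\le|X|\le n/2$. Of two disjoint sets, one has at most $n/2$ nodes. So by Markov's inequality, two clusters of size at least $an$ exist with probability at most $A/(a\phi\log(an))$. Thus expansion $\phi\gg1/\log n$ implies uniqueness of the giant cluster on every weighted graph.
\end{remark}

\subsection{Necessary conditions for strong switchover}\label{sec:nec}

The next theorem describes the graphs on which uniform seeds miss a substantial part of the large clusters. Its conclusions are deterministic, and the spectral ones can be checked in polynomial time.

\begin{theorem}\label{thm:towns}
For every $\delta\in(0,1)$ there are $\kappa>0$ and $M_0$ with the following property. Let $J$ be a weighted graph, $1\le k\le n$ and $M\ge M_0$, and suppose that
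\[
\E|L_M\setminus I(\Sb_V)|\ge\delta n .
\]

{\rm(a)} There are at least $\kappa k$ disjoint connected sets $T_i$, covering at least $\kappa n$ nodes, such that
\[
M\le|T_i|\le\frac{m}{\kappa},\qquad \partial T_i\le\frac{|T_i|}{\kappa\log M}.
\]

{\rm(b)} At least $\kappa k$ eigenvalues of $J$ are at least $1+\kappa$, and at least $\kappa k$ eigenvalues of the Laplacian are at most $2/(\kappa\log M)$.
\end{theorem}

\begin{corollary}\label{cor:nec}
Let $k=o(n)$, and let $\beta$ depend on $n$ arbitrarily. Suppose that some set $S$ of at most $k$ seeds, possibly chosen with knowledge of $G^\beta$, satisfies
\[
\E|G^\beta(S)|\ge\E|G^\beta(\Sb_V)|+\Omega(n).
\]
Then $G$ contains $\Theta(k)$ disjoint connected sets $T$ of size $\Theta(m)$ with
\[
e(T,V\setminus T)=O\Big(\frac{|T|}{\beta\log m}\Big)=O\Big(\frac{\bar d\,|T|}{\log m}\Big).
\]
In particular, if $k\to\infty$ and $h(G)\gg\bar d/\log m$, then no central region exhibits strong switchover with $k$ seeds.
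\end{corollary}

So on expanders of bounded average degree, even with heavy-tailed degrees, the strong switchover of \cite{KLMO} cannot be extended to any $1\ll k\ll n$.

\subsection{Sufficient conditions and a characterization}\label{sec:suff}

Following \cite{KLMO}, a graph on $t$ nodes has \emph{edge-expansion} $(a,q)$ if at least $a|X|$ edges leave every set $X$ with $qt\le|X|\le t/2$.

\begin{theorem}\label{thm:suff}
Fix $\eps\in(0,1)$ and $\Lambda\ge2$. Let $k=o(n)$, and let $0<\beta_1<\beta_2<1$ possibly depend on $n$. Suppose that $V$ is partitioned into sets called towns and a remainder $W$. Let $C$ be the union of some of the towns and $D$ the union of the others. Assume that:
\begin{itemize}
\item[\rm(i)] every town has between $2m$ and $\Lambda m$ nodes, and $\eps n\le|C|\le|D|$;
\item[\rm(ii)] the towns in $C$ induce graphs with edge-expansion $(3/\beta_1,1/4)$, and those in $D$ induce graphs with edge-expansion $(3/\beta_2,1/4)$;
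\item[\rm(iii)] nodes of $D$ have degree at most $(1-\eps)/\beta_1$, and nodes of $W$ have degree at most $(1-\eps)/\beta_2$;
\item[\rm(iv)] $\beta_2\,e(C\cup D,W)=o(n)$, and distinct towns are at distance at least $\eps^{-1}\log m$.
\end{itemize}
Then $(G,C)$ exhibits strong switchover with $k$ seeds, at the rates $\beta_1$ and $\beta_2$.
\end{theorem}

The theorem covers $k=\sqrt n$ and $k=\log n$, and the rates need not be close to $1$. Its hypotheses are compatible with the largest order of expansion that Corollary \ref{cor:nec} allows.

\begin{prop}\label{prop:sharp}
Let $k\to\infty$ and $k=o(n)$. There are bounded degree graphs with $h(G)=\Omega(1/\log m)$ that satisfy the hypotheses of Theorem \ref{thm:suff} with constant rates $\beta_1<\beta_2=1/4$. At the rate $\beta_2$ they have $\E\,\Gamma_m=\Omega(n/\log m)$.
\end{prop}

Two sequences of bounded degree graphs on the same node sets are \emph{close} if their edge sets differ in $o(n)$ edges. Our main result on switchover is the following.

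\begin{theorem}\label{thm:main}
Let $G$ be a sequence of bounded degree graphs, and let $k\to\infty$ and $k=o(n)$. The following are equivalent.

\smallskip
{\rm(a)} Some sequence close to $G$ exhibits strong switchover with $k$ seeds, for some central region $C$.

\smallskip
{\rm(b)} $G$ contains disjoint connected sets $T_i$ such that
\[
\min_i|T_i|\to\infty,\quad \max_i|T_i|=O(m),\quad \sum_i|T_i|=\Omega(n),\quad \sum_i e(T_i,V\setminus T_i)=o(n).
\]
If they hold, then in {\rm(a)} one can take $|C|=\Theta(n)$ and $\beta_1<\beta_2$.
\end{theorem}

\begin{remark}
Condition (b) holds for all such $k$ if $G$ is a connected planar graph of bounded degree. It also holds if $G$ is a connected graph in $\mathbb R^d$ with edges of bounded length and a bounded number of nodes in each unit cube. Indeed, deleting $o(n)$ edges leaves components of size at most $m$: use \cite{LT} in the first case and a randomly shifted grid in the second. As $G$ is connected, there are only $o(n)$ components, so most nodes lie in components whose size tends to infinity.
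\end{remark}

Passing to a close sequence cannot be avoided in Theorem \ref{thm:main}. We shall see in its proof that (b) is shared by close sequences, whereas strong switchover is not:

\begin{prop}\label{prop:kill}
Let $k\to\infty$ and $k=o(n)$. Every sequence of connected bounded degree graphs is close to one in which no central region exhibits strong switchover with $k$ seeds.
\end{prop}

\section{Proofs}

We use the following identity, the Mecke formula. For every nonnegative function $F$,
\begin{equation}\label{eq:mecke}
\E\sum_{(x,y)}J_{xy}F(\omega,x,y)=\E\sum_{e=(x,y)}F(\omega-e,x,y).
\end{equation}
The first sum is over ordered pairs of nodes, and the second is over the edges of $\omega$ with both orientations. It follows from $\E[Nf(N-1)]=\lambda\E f(N)$ for a Poisson variable $N$ of mean $\lambda$. A \emph{bridge} is an edge of $\omega$ whose deletion splits its cluster into two \emph{sides}.

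\subsection{Separating large clusters}

\subsubsection{Lemmas for adjacent clusters}

For $M\ge1$, let $B_M$ be the sum of $J(K,K')$ over unordered pairs of distinct clusters of size at least $M$. By \eqref{eq:mecke}, $\E B_M$ is the expected number of bridges with at least $M$ nodes on each side.

\begin{lemma}\label{lem:two}
For every weighted graph and every $M\ge1$, we have $\E B_M\le28n/\sqrt M$.
\end{lemma}

\begin{proof}
We may assume $M\le n$. Multiplicities play no role here. So we give each pair $e$ an independent exponential variable $\xi_e$ of mean $1$, and call $e$ present if $\xi_e\le J_e$. Put
\[
D_e=\min(\xi_e,J_e)-\mathbf 1\{\xi_e\le J_e\}.
\]
Integration gives $\E D_e=0$ and $\E D_e^2=1-e^{-J_e}=\P(e\text{ is present})$. If $e$ is absent, then $D_e=J_e$.

Fix an order of the pairs, and explore $K_v$ as follows. Start with $X=\{v\}$. At each step examine the first unexamined pair with exactly one end in $X$, and if it is present, add its other end to $X$. Let $Z_v$ be the sum of $D_e$ over the examined pairs.

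Let $t\ge1$, and stop this exploration as soon as $|X|>t$. The stopped sum is the final value of a martingale. Its second moment equals the expected number of present pairs examined, which is at most $t$, since each of them adds a node to $X$. The stopped sum equals $Z_v$ if $|K_v|\le t$. Hence
\begin{equation}\label{eq:Z}
\E\big[|Z_v|\,;\,|K_v|\le t\big]\le\sqrt t .
\end{equation}

Now choose $r=\lceil n/M\rceil\le2n/M$ independent uniform roots. Explore their clusters one after the other, skipping roots that have been reached and pairs that have been examined. The sum of $D_e$ over all examined pairs has mean zero. Suppose that a cluster $K$ is explored from its first root $v(K)$. We then examine the same pairs as in the definition of $Z_{v(K)}$, except for the pairs between $K$ and earlier clusters. All of the latter are absent, and all of them occur in $Z_{v(K)}$. Therefore
\begin{equation}\label{eq:AKN}
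\E\sum_{\{K,K'\}}J(K,K')=\E\sum_KZ_{v(K)},
\end{equation}
where both sums are restricted to clusters containing a root, and $K\ne K'$.

Condition on all the $\xi_e$. Two given clusters of size at least $M$ both contain a root with probability at least $1-2/e>1/4$. A node $v$ is the first root in its cluster with probability at most $\min(2/M,1/|K_v|)$. We apply \eqref{eq:Z} to the ranges $|K_v|\le M$ and $2^iM<|K_v|\le2^{i+1}M$, and get from \eqref{eq:AKN}
\[
\frac14\E B_M\le n\Big(\frac2{\sqrt M}+\sum_{i\ge0}\frac{\sqrt{2^{i+1}M}}{2^iM}\Big)\le\frac{7n}{\sqrt M}. \qedhere
\]
\end{proof}

For a connected multigraph $K$, let $d(K)$ be one plus the largest number of bridges on a path in $K$. Clearly $d(K)\le|K|$. Put
\[
\psi(K)=\tfrac15\,d(K)^{-5/4}.
\]
The next lemma needs the exponent to be less than $3/2$, and Lemma \ref{lem:chain} needs it to be greater than $1$.

\begin{lemma}\label{lem:psi}
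Summing over all clusters, we have $\E\sum_K1/\psi(K)\le3000\,n$.
\end{lemma}

\begin{proof}
Let $j$ be a positive integer, suppose that $d(K)\ge4j$, and take a path with $d(K)-1$ bridges. The $i$-th of them has at least $i$ nodes on one side and at least $d(K)-i$ on the other. So at least $d(K)/2$ of them have at least $j$ nodes on both sides. By Lemma \ref{lem:two},
\[
\E\sum_Kd(K)\mathbf 1\{d(K)\ge4j\}\le2\E B_j\le56n/\sqrt j .
\]
We use this with $j=2^i$ for the clusters with $2^{i+2}\le d(K)<2^{i+3}$, and we use $\sum_Kd(K)\le n$ for those with $d(K)<4$. This gives
\[
\E\sum_Kd(K)^{5/4}\le4^{1/4}n+56n\sum_{i\ge0}2^{(i+3)/4}2^{-i/2}\le600\,n. \qedhere
\]
\end{proof}

\subsubsection{Chains of clusters}

Fix $M>1$. A \emph{chain} of length $\ell\ge1$ is a sequence $K_0,\dots,K_\ell$ of distinct clusters in which $K_0$ and $K_\ell$ are large and the others are small. Its \emph{weight} is
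\[
\prod_{i=1}^{\ell}J(K_{i-1},K_i)\prod_{i=1}^{\ell-1}\psi(K_i).
\]
Let $w_\ell$ be the expected total weight of the chains of length $\ell$.

\begin{lemma}\label{lem:chain}
For every $\ell\ge1$, we have $w_\ell\le56n/\sqrt M$.
\end{lemma}

\begin{proof}
Since $w_1=2\E B_M$, it suffices to show that $w_\ell\le w_{\ell-1}$ for $\ell\ge2$. Write the weight of a chain as
\[
\sum_{x\in K_0,\,y\in K_1}J_{xy}\,\psi(K_1)\sum_{u\in K_1}J(\{u\},K_2)\,R(K_2,\dots,K_\ell),
\]
where $R$ collects the remaining factors. Apply \eqref{eq:mecke} to the pair $(x,y)$. The added edge is a bridge that merges $K_0$ and $K_1$ into a large cluster $K$, and the other clusters do not change. Hence
\begin{equation}\label{eq:sigma}
w_\ell=\E\sum_{K,K_2,\dots,K_\ell}\ \sum_{u\in K}\sigma(K,u)\,J(\{u\},K_2)\,R(K_2,\dots,K_\ell),
\end{equation}
where the first sum is over chains of length $\ell-1$. Here $\sigma(K,u)=\sum_e\psi(K_{e,u})$, where $K_{e,u}$ is the side of $e$ containing $u$, and $e$ ranges over the bridges of $K$ for which $K_{e,u}$ is small and the other side is large.

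The bridges of $K$ are the edges of the tree obtained by contracting all other edges. Root this tree at $u$. Suppose that two bridges $e,f$ counted in $\sigma(K,u)$ do not lie on a common path from the root. Then the large side of $f$ is contained in the small side of $e$, which is impossible. So the counted bridges appear in some order $e_1,e_2,\dots$ along one path from $u$. The side $K_{e_j,u}$ contains a path through its bridges $e_1,\dots,e_{j-1}$, so $d(K_{e_j,u})\ge j$. Therefore
\[
\sigma(K,u)\le\tfrac15\sum_{j\ge1}j^{-5/4}\le1 .
\]
With $\sigma$ replaced by $1$, the right side of \eqref{eq:sigma} is $w_{\ell-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Given $\omega$, we let the large clusters compete for the small ones. For each ordered pair $(K,K')$ of distinct clusters with $K'$ small, take an independent exponential delay of rate $J(K,K')\psi(K')$, which is infinite if the rate is zero. At time $0$ every large cluster gets its own color. Once $K$ is colored, it passes its color to $K'$ after the corresponding delay, unless $K'$ has been colored by then.

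For a large cluster $K$, let $P_K(t)$ be the set of nodes having its color at time $t$. These sets are disjoint and connected. Let $U(t)$ be the set of uncolored nodes. Then for every $t$,
\begin{equation}\label{eq:split}
\Gamma_M\le\partial U(t)+\sum_{K\ne K'}J\big(P_K(t),P_{K'}(t)\big),
\end{equation}
where the sum is over ordered pairs of large clusters.

The delays are memoryless, so an uncolored cluster $K'$ becomes colored at rate $\psi(K')J(V\setminus U(t),K')$. This happens at most once, and hence
\[
\psi(K')\int_0^\infty\E\big[J(V\setminus U(t),K')\,;\,K'\subseteq U(t)\bigm|\omega\big]\,dt\le1 .
\]
Divide by $\psi(K')$, sum over $K'$ and apply Lemma \ref{lem:psi}. We get
\begin{equation}\label{eq:front}
\int_0^\infty\E\,\partial U(t)\,dt\le3000\,n .
\end{equation}

Next, suppose that two clusters have different colors at time $t$. They received them along two disjoint sequences of clusters, of $i\ge0$ and $j\ge0$ steps. The first sequence followed by the reverse of the second is a chain of length $i+j+1$. The sum of $i$ independent exponential variables with rates $r_1,\dots,r_i$ is at most $t$ with probability at most $r_1\cdots r_i\,t^i/i!$. The product of the rates along both sequences, multiplied by the weight $J$ between our two clusters, is exactly the weight of the chain. So Lemma \ref{lem:chain} gives
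\begin{equation}\label{eq:collide}
\E\sum_{K\ne K'}J\big(P_K(t),P_{K'}(t)\big)\le\sum_{i,j\ge0}\frac{t^{i+j}}{i!\,j!}\,w_{i+j+1}\le\frac{56\,e^{2t}n}{\sqrt M}.
\end{equation}

By \eqref{eq:front}, there is a $t\le\frac18\log M$ with $\E\,\partial U(t)\le24000\,n/\log M$. For this $t$ the bound \eqref{eq:collide} is at most $56nM^{-1/4}\le224\,n/\log M$. Now \eqref{eq:split} proves the theorem with $A=25000$.
\end{proof}

\subsection{Necessary conditions for strong switchover}

Let $\cT_v$ be the branching process started from one individual of type $v$, in which an individual of type $u$ has an independent Poisson number of children of each type $w$, with mean $J_{uw}$. Let $|\cT_v|$ be its total progeny, and put $x_v=\P(|\cT_v|=\infty)$. It is standard that $x$ is the largest solution in $[0,1]^V$ of the \emph{final size equation}
\begin{equation}\label{eq:KM}
x_v=1-\exp\Big(-\sum_uJ_{vu}x_u\Big),\qquad v\in V.
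\end{equation}

\begin{lemma}\label{lem:BP}
For every weighted graph and every $M\ge1$ the following hold.

\smallskip
{\rm(a)} $\P(|K_v|\ge M)\le\P(|\cT_v|\ge M)$. If $M$ is an integer, then the difference is at most $M^2\max_{u,w}J_{uw}$.

\smallskip
{\rm(b)} $\sum_v\P(M\le|\cT_v|<\infty)\le3n/\sqrt M$.
\end{lemma}

\begin{proof}
(a) Process the individuals of $\cT_v$ one at a time. Let the children of each be born according to a Poisson process during one unit of time. Discard a child, with its descendants, if its type has appeared before. This is an exploration of $K_v$, which gives the first assertion. Stop when $M$ types have appeared. Until then at most $M$ individuals are processed, and children are discarded at rate at most $M\max J_{uw}$. If nothing is discarded before we stop, then the events $|K_v|\ge M$ and $|\cT_v|\ge M$ agree.

(b) Let $g(t)=-\log(1-t)$, so that $g(x_v)=(Jx)_v$. For $s>0$ put $y_v=1-\E e^{-s|\cT_v|}$. Conditioning on the first generation gives $g(y_v)=s+(Jy)_v$. In particular $0<y_v<1$ and $(Jy)_v\le y_v/(1-y_v)$. For any vector $f$, the inequality $2f_uf_v\le f_u^2y_v/y_u+f_v^2y_u/y_v$ now gives $\langle f,Jf\rangle\le\sum_vf_v^2/(1-y_v)$. Since $y\to x$ as $s\to0$,
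\begin{equation}\label{eq:stable}
\langle f,Jf\rangle\le\sum_v\frac{f_v^2}{1-x_v}.
\end{equation}
Now take $s=1/M$ and $z=y-x\ge0$. As $g''\ge1$,
\[
\frac{z_v}{1-x_v}+\frac{z_v^2}2\le g(y_v)-g(x_v)=s+(Jz)_v .
\]
Multiply by $z_v$, sum over $v$ and use \eqref{eq:stable}. This yields $\sum z_v^3\le2s\sum z_v$, so $\sum z_v\le n\sqrt{2s}$ by Jensen's inequality. Finally, $z_v\ge(1-1/e)\P(M\le|\cT_v|<\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:towns}]
(a) Put $a=\log(4/\delta)$, and call a cluster $K$ \emph{medium} if $M\le|K|\le am$. The seeds miss $K$ with probability at most $e^{-|K|/m}$. So the expected number of nodes in medium clusters is at least $3\delta n/4$.

Let $Y=\{v:x_v\ge\delta/8\}$. If $M_0$ is large, then Lemma \ref{lem:BP} gives
\[
\E|L_M\setminus Y|\le\delta n/8+3n/\sqrt M\le\delta n/4 .
\]
Let $F$ be the number of nodes of $Y$ in medium clusters. Then $\E F\ge\delta n/2$ and $F\le n$, so $\P(F\ge\delta n/4)\ge\delta/4$. By Theorem \ref{thm:sep} and Markov's inequality, we can fix an outcome and disjoint connected sets $P_K\supseteq K$ such that
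\[
F\ge\frac{\delta n}4,\qquad \sum_K\partial P_K\le\frac{8An}{\delta\log M}.
\]
Let $T_1,\dots,T_N$ be the sets $P_K$ for which $K$ is medium and
\begin{equation}\label{eq:good}
|K\cap Y|\ge\frac\delta{16}|P_K|,\qquad \partial P_K\le\frac{128A}{\delta^2\log M}|P_K| .
\end{equation}
The clusters violating the first inequality contribute at most $\delta n/16$ to $F$, and so do those violating the second. Hence the $T_i$ cover at least $\delta n/8$ nodes. The first inequality also gives $M\le|T_i|\le16am/\delta$, and therefore $N\ge\delta^2k/(128a)$. This proves (a) if $\kappa$ is small enough.

(b) Let $\alpha:V\to\mathbb R$ be equal to a constant $\alpha_i$ on each $T_i$, and to $0$ elsewhere. These functions form a space of dimension $N$, and
\begin{equation}\label{eq:lap}
\sum_{\{u,v\}}J_{uv}\big(\alpha(u)-\alpha(v)\big)^2\le2\sum_i\alpha_i^2\,\partial T_i .
\end{equation}
The assertion about the Laplacian follows from (a) and the min-max principle.

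For $J$ we use the vectors $f_v=\alpha(v)x_v$. They also form a space of dimension $N$, since each $T_i$ meets $Y$. By \eqref{eq:KM} we have $(Jx)_v\ge x_v+x_v^2/2$. Together with \eqref{eq:lap}, this gives
\begin{align*}
\langle f,Jf\rangle&=\sum_v\alpha(v)^2x_v(Jx)_v-\sum_{\{u,v\}}J_{uv}x_ux_v\big(\alpha(u)-\alpha(v)\big)^2\\
&\ge\|f\|^2+\sum_i\alpha_i^2\Big(\frac12\sum_{v\in T_i}x_v^3-2\,\partial T_i\Big).
\end{align*}
By \eqref{eq:good} we have $\frac12\sum_{v\in T_i}x_v^3\ge2^{-14}\delta^4|T_i|$, and $2\,\partial T_i\le2^{-15}\delta^4|T_i|$ if $M_0$ is large. Since $\sum_i\alpha_i^2|T_i|\ge\|f\|^2$, we get $\langle f,Jf\rangle\ge(1+2^{-15}\delta^4)\|f\|^2$. The min-max principle completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nec}]
Let the difference of the expectations be at least $2\delta n$, and put $M=\delta m$, which tends to infinity. We always have $|I(S)|\le|L_M|+kM=|L_M|+\delta n$. Hence
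\[
\E|L_M\setminus I(\Sb_V)|\ge\E|L_M|-\E|I(\Sb_V)|\ge\delta n,
\]
and Theorem \ref{thm:towns}(a) gives the sets and the first bound. Every infected node outside $S$ is reached through its own retained edge, so $2\delta n\le k+\beta\bar dn/2$. Thus $1/\beta=O(\bar d)$, which gives the second bound. If $k\to\infty$, then the sets have at most $n/2$ nodes for large $n$, and so $h(G)=O(\bar d/\log m)$.
\end{proof}

\subsection{Sufficient conditions and the characterization}

We need one lemma from \cite{KLMO} (Lemma 3.3 in the arXiv version of April 2023).

\begin{lemma}\label{lem:exp}
Let $H$ have $t$ nodes and edge-expansion $(a,q)$, where $a>1$ and $q<1/3$. Then $H^\beta$ has a cluster with more than $(1-q)t$ nodes, except with probability at most $\big(e(1-\beta)^a/q\big)^{qt}$.
\end{lemma}

We also use the existence of expanders \cite{B}. For each $a$ there are bounded degree graphs with Cheeger constant at least $a$ on every large number of nodes. There are also cubic graphs with Cheeger constant $\Omega(1)$ on every large even number of nodes.

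\begin{proof}[Proof of Theorem \ref{thm:suff}]
Let $\beta\le\beta_2$. A \emph{road} is a path that starts with an edge from a town to $W$ and has all its inner nodes in $W$. By (iii), the expected number of roads of length $\ell$ in $G^\beta$ is at most
\[
\beta\,e(C\cup D,W)(1-\eps)^{\ell-1}.
\]
So by (iv), the expected number of nodes of $W$ joined to a town in $G^\beta$ is $o(n)$, and the expected number of retained roads between distinct towns is $o(n/m)=o(k)$. Call a town \emph{linked} if it is joined to another town in $G^\beta$. By (i), the expected total size of the linked towns is $o(n)$.

By (ii) and Lemma \ref{lem:exp}, and since $4e^{-2}<1$, a town has more than $3/4$ of its nodes in one cluster with probability $1-o(1)$. This holds uniformly over all towns at the rate $\beta_2$, and over the towns in $C$ at the rate $\beta_1$.

\smallskip
\emph{The rate $\beta_2$.} Central seeds infect at most $|C|+o(n)$ nodes in expectation. Uniform seeds hit a set of at least $3m/2$ nodes with probability at least $1-e^{-3/2}$. So for large $n$,
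\[
\E|G^{\beta_2}(\Sb_V)|\ge\big(\tfrac34(1-e^{-3/2})-o(1)\big)(|C|+|D|)\ge1.16\,|C| .
\]
Since $|C|\ge\eps n$, uniform seeding infects $\Omega(n)$ more nodes.

\smallskip
\emph{The rate $\beta_1$.} Let $H$ be the set of nodes outside $C$ that are joined to $C$ in $G^{\beta_1}$. All degrees outside $C$ are at most $(1-\eps)/\beta_1$, so counting paths gives $\E|H|\le\beta_1e(C,W)/\eps=o(n)$. For the same reason, the uniform seeds outside $C\cup H$ infect at most $k/\eps$ nodes in expectation. The expected number of uniform seeds in $H$ is $o(k)$. Each of them infects at most $\Lambda m$ nodes outside $H$ and the linked towns. Therefore
\[
\E|G^{\beta_1}(\Sb_V)|\le\E|C\cap G^{\beta_1}(\Sb_V\cap C)|+o(n),
\]
and consequently
\begin{equation}\label{eq:gain}
\E|G^{\beta_1}(\Sb_C)|-\E|G^{\beta_1}(\Sb_V)|\ge\E\sum_X|X|(p_X-q_X)-o(n).
\end{equation}
Here $X$ ranges over the nonempty intersections of clusters with $C$, and $p_X$ and $q_X$ are the probabilities that $\Sb_V$ and $\Sb_C$ miss $X$. Thus
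\[
p_X=\prod_{i=0}^{k-1}\Big(1-\frac{|X|}{n-i}\Big),\qquad
q_X=\prod_{i=0}^{k-1}\Big(1-\frac{|X|}{|C|-i}\Big)_{\!+}.
\]
Since $|C|\le n/2$ and $(1-2t)_+\le(1-t)^2$, we have $q_X\le p_X^2$. So every term in \eqref{eq:gain} is nonnegative.

Let $n$ be so large that $k\le n/4$. Then $|X|/(n-i)\le2/3$, and $1-t\ge e^{-2t}$ on $[0,2/3]$. If $3m/2\le|X|\le\Lambda m$, it follows that $e^{-3\Lambda}\le p_X\le e^{-3/2}$, and hence $p_X-q_X\ge\frac34e^{-3\Lambda}$. The unlinked towns in $C$ provide such sets $X$ of expected total size at least $\frac34|C|-o(n)$. So \eqref{eq:gain} is at least $\frac12e^{-3\Lambda}\eps n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Take $N=2\lfloor k/12\rfloor$ towns of size $t=2\lceil m\rceil$, and put half of them in $C$. On each town in $D$ place a graph with Cheeger constant at least $12$ and degrees at most a constant $d$. Let $\beta_1=1/(2d+6)$ and $\beta_2=1/4$. On each town in $C$ place a bounded degree graph with Cheeger constant at least $3/\beta_1$.

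Let $\ell=\lceil7\log m\rceil$, and mark $r=\lfloor t/\ell\rfloor$ nodes in each town. Place a cubic expander on the set of all marked nodes. Subdivide its edges into paths, as evenly as possible, using the remaining $n-Nt\sim2n/3$ nodes. The paths have length $(\frac43+o(1))\ell$. Conditions (i)--(iv) hold with $\eps=1/7$ and $\Lambda=3$.

Let $X\subseteq V$ and $b=e(X,V\setminus X)$. Form $X'$ from $X$ by adding the towns that have at least half of their nodes in $X$, and removing the other towns. Expansion inside the towns gives $|X\triangle X'|\le b$, so $O(b)$ edges leave $X'$. Passing to complements if necessary, assume that $X'$ contains $j\le N/2$ towns. Then $\Omega(jr)$ paths join these towns to the others, and each contains an edge leaving $X'$. So $jr=O(b)$. Every path meeting $X'$ contains an edge leaving $X'$ or ends in one of the $j$ towns. Hence
\[
|X'|\le jt+O(\ell)(b+jr)=O(\ell b),
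\]
which proves $h(G)=\Omega(1/\ell)$.

At the rate $\beta_2$, the previous proof shows that the expected number of clusters of size at least $m$ is at least $(1-o(1))N$. All but at most one of their enclosing sets have at most $n/2$ nodes. So $\E\,\Gamma_m=\Omega(Nm/\ell)=\Omega(n/\log m)$.
\end{proof}

The last two proofs use a common construction. Let $L$ be a positive integer. A connected graph with maximum degree at most $\Delta$ and at least $L$ nodes can be partitioned into connected \emph{pieces} of size between $L$ and $(\Delta+1)L$. To see this, root a spanning tree, repeatedly cut off a minimal branch with at least $L$ nodes, and add what is left to the last piece.

Now let $B$ be a set inducing components of size at least $L$, with $|B|/L\to\infty$. To \emph{reinforce} $B$ means to partition it into such pieces, choose a representative in each piece, and add a bounded degree graph with Cheeger constant at least $2$ on the representatives. This adds $O(|B|/L)$ edges and makes $B$ connected.

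\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(b). By Corollary \ref{cor:nec}, some $G'$ close to $G$ satisfies (b), with sets $T_i$. Replace each $T_i$ by the components of $G[T_i]$. Only $o(n)$ edges of $G$ leave these components. Their number is at most the number of the $T_i$ plus the number of changed edges, so it is $\gamma n$ with $\gamma\to0$. Discarding the components smaller than $\gamma^{-1/2}$ loses $o(n)$ nodes. Thus (b) passes from $G'$ to $G$.

\smallskip
(b)$\Rightarrow$(a). Choose a constant $\Lambda\ge1$ with $|T_i|\le\Lambda m$ for all $i$, and put
\[
L=\min\big(\min_i|T_i|,\lfloor m^{1/8}\rfloor\big),\quad \ell=\lceil m^{1/2}\rceil,\quad \beta_1=1-m^{-1/4},\quad \beta_2=1-n^{-2}.
\]
Delete all edges leaving the $T_i$. Group the $T_i$ greedily into \emph{blocks} of size between $\Lambda m$ and $2\Lambda m$, leaving fewer than $\Lambda m$ nodes over. There are $\Theta(k)$ blocks.

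Choose disjoint unions of blocks $X$ and $Z$, both of size $\Theta(n)$, with
\[
|X|\le\tfrac14\sum_i|T_i|,\qquad |Z|\le\tfrac14e^{-2\Lambda}|X| .
\]
Set aside $o(k)$ further blocks containing at least $\ell k$ \emph{spare} nodes, and delete all their edges. This is possible because $\ell=o(m)$ and $k\to\infty$. Let $Y$ be the union of those components of the current graph that lie outside $X\cup Z$ and have at least $L$ nodes. It contains all unused blocks, so $|Y|\ge|X|$ for large $n$.

Reinforce $Y$, and separately each block of $X$ and of $Z$. Join each block of $X$ to $Y$ by a path of length $\ell$ through spare nodes, keeping these paths disjoint. The resulting graph $G'$ is close to $G$. Let $C$ consist of $X$ and of any $|X|$ nodes of $Y$. Then $|C|=\Theta(n)$ and $|C|\le n/2$. Outside $X\cup Y\cup Z$, any $k$ seeds infect at most $kL=o(n)$ nodes besides the $o(n)$ spare nodes, so we may ignore that part.

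At the rate $\beta_2$, all edges are retained with probability $1-o(1)$. Since $k\to\infty$, uniform seeds hit $Y$ with probability $1-o(1)$, and then they infect $X\cup Y$. They also infect each block of $Z$ with probability at least $1-1/e-o(1)$. Central seeds never reach $Z$. So uniform seeding infects $\Omega(n)$ more nodes in expectation.

At the rate $\beta_1$, a piece stays connected with probability $1-O(Lm^{-1/4})=1-o(1)$. Apply Lemma \ref{lem:exp} to the representatives, with $a=2$ and $q\to0$ slowly. Since the pieces have comparable sizes, each reinforced set $B$ has $(1-o(1))|B|$ nodes in one cluster with probability $1-o(1)$, uniformly in $B$. In particular, central seeds infect $|Y|-o(n)$ nodes of $Y$ in expectation.

Let $B$ be a block of $X$, and put $\lambda=|B|/m\in[\Lambda,2\Lambda]$. The path from $B$ to $Y$ has $o(m)$ nodes, and it is fully retained with probability $\beta_1^\ell=o(1)$. So uniform seeds infect an expected fraction of at most $1-e^{-\lambda}+o(1)$ of $B$. Central seeds infect an expected fraction of at least $1-e^{-2\lambda}-o(1)$, because $|C|\le n/2$. As $e^{-\lambda}-e^{-2\lambda}\ge\frac12e^{-2\Lambda}$, the advantage of central seeding is at least
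\[
\tfrac12e^{-2\Lambda}|X|-|Z|-o(n)=\Omega(n). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kill}]
Reinforce $V$ with $L=\lceil\sqrt{\log m}\,\rceil$. This adds $o(n)$ edges. Suppose that $b$ edges leave a set $X$ in the new graph. Then at most $b$ pieces meet both $X$ and its complement, and one of these two sets contains at most $b/2$ representatives. That set has $O(Lb)$ nodes. So the Cheeger constant is $\Omega(1/L)$, and Corollary \ref{cor:nec} applies.
\end{proof}

\section{Application: the final size equation on general graphs}\label{sec:appl}

The usual prediction for the probability that $v$ is infected in a major outbreak is $x_v$, where $x$ is the largest solution of \eqref{eq:KM}. This is the heterogeneous form of the equation of Kermack and McKendrick \cite{KM}. The number of seeds does not appear in it. The next theorem gives a number of seeds that suffices to make it correct. Its constants do not depend on the network.

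\begin{theorem}\label{thm:KM}
For every $\eps\in(0,1)$ there are $M$ and $\eta>0$ with the following property. Let $J$ be a weighted graph, let $1\le k\le\eta n$, and write $I=I(\Sb_V)$. Assume at least one of the following:
\begin{itemize}
\item at most $\eta k$ eigenvalues of $J$ exceed $1+\eta$;
\item at most $\eta k$ eigenvalues of the Laplacian are less than $\eps$.
\end{itemize}

{\rm(a)} The infected set is determined locally: $\E|I\triangle L_M|\le\eps n$.

\smallskip
{\rm(b)} If in addition $J_{uv}\le\eta$ for all $u,v$, then
\[
\sum_v\big|\P(v\in I)-x_v\big|\le\eps n
\qquad\text{and}\qquad
\E\Big|\,|I|-\sum_vx_v\Big|\le\eps n .
\]
\end{theorem}

Part (a) also applies to sparse graphs with short cycles, where \eqref{eq:KM} is not accurate. There the final size can be estimated by simulating the epidemic from sampled nodes until $M$ nodes are infected.

\begin{remark}
The required number of seeds is optimal in general. Take $N=o(n)$ disjoint cliques of equal size, with weight $2N/n$ on each edge. For large $n$, exactly $N$ eigenvalues of $J$ exceed $1$, exactly $N$ eigenvalues of the Laplacian are less than $1$, and $x_v$ is bounded away from $0$. If $N\ge2$ and $k=O(N)$, then a positive expected fraction of the cliques receives no seed, and the conclusion of (b) fails for small $\eps$.
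\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:KM}]
Let $\delta=\eps/5$, and take $\kappa$ and $M_0$ from Theorem \ref{thm:towns}. Choose an integer $M\ge M_0$ with $3/\sqrt M\le\delta$ and $2/(\kappa\log M)<\eps$. Then choose $\eta<\kappa$ with $M^2\eta\le\delta$ and $2M\sqrt\eta\le\delta$.

Either spectral assumption contradicts the conclusion of Theorem \ref{thm:towns}(b). So $\E|L_M\setminus I|<\delta n$. Also $|I\setminus L_M|\le kM\le\delta n$. Hence
\begin{equation}\label{eq:local}
\E|I\triangle L_M|\le2\delta n,
\end{equation}
which proves (a).

Under the assumption of (b), Lemma \ref{lem:BP} gives
\begin{equation}\label{eq:mean}
\sum_v\big|\P(v\in L_M)-x_v\big|\le\big(M^2\eta+3/\sqrt M\big)n\le2\delta n .
\end{equation}
Together with \eqref{eq:local}, this proves the first inequality in (b).

For the second, consider the simple graph underlying $\omega$. Its edges $e$ are present independently, with probabilities $p_e$. Adding $e$ changes $|L_M|$ by at most $2M$. It makes no change unless the ends of $e$ are disconnected without $e$; call this event $\mathcal D_e$. Then $p_e\P(\mathcal D_e)$ is the probability that $e$ is a bridge of the simple graph, which has fewer than $n$ bridges. By the Efron--Stein inequality,
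\[
\operatorname{Var}|L_M|\le4M^2\sum_ep_e(1-p_e)\P(\mathcal D_e)\le4M^2n\le\delta^2n^2,
\]
where we used $n\ge1/\eta$. With \eqref{eq:local} and \eqref{eq:mean}, this bounds the second quantity in (b) by $5\delta n$.
\end{proof}

\section{Concluding remarks}

For $1\ll k\ll n$, a choice of $k$ seeds can beat uniform seeding by a positive fraction of the population only if the network contains $\Omega(k)$ nearly isolated communities of size about $n/k$. Without such communities the final size is a local quantity, and for small transmission probabilities it is given by the classical equation. Geometric structure makes strong switchover possible because it provides the necessary sparse cuts. It does not force it, as Proposition \ref{prop:kill} shows.

Our results have some limitations. Theorem \ref{thm:main} is a characterization only up to $o(n)$ edges, and the central region built in its proof need not be denser than the rest of the graph. For a prescribed pair $(G,C)$ we have the necessary condition of Corollary \ref{cor:nec} and the sufficient condition of Theorem \ref{thm:suff}, and these do not coincide. Like \cite{KLMO}, we measure strong switchover on the scale $n$, so we say nothing about the ratio of two epidemics of size $o(n)$.

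Two questions seem natural. Our proof of Theorem \ref{thm:KM} gives an $\eta$ that is exponentially small in a power of $1/\eps$. Can the dependence be made polynomial under the first spectral assumption? And does part (b) extend to random infectious periods, where the epidemic is no longer an undirected percolation?

\end{document}
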